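\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\U}{\Upsilon}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\f}{\hat f}
\DeclareMathOperator{\I}{Im}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{An algorithm simulating SLE in nearly optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A picture of the SLE$_\ka$ curve at resolution $\e$ consists of about $\e^{-d}$ points, where $d=\min(1+\ka/8,2)$. The running times guaranteed for the usual simulation methods are far larger powers of $1/\e$. In this paper we show that for every $\ka\neq8$ and $\eta>0$, an exact sample of SLE$_\ka$ can be drawn to within $\e$ in the sup-norm using $O(\e^{-d-\eta})$ operations on average, and that the exponent $d$ cannot be lowered. A single point of the curve costs only $O(\e^{-\eta})$ operations, for $\ka=8$ as well. The algorithm samples the leading Laurent coefficients of the Loewner maps, from their exact joint law, on a tree of time intervals, and uses the forward flow to find the times at which the curve must be plotted.
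\end{abstract}

\section{Introduction}

The Loewner equation turns a real function of time, the driving function, into a growing family of sets in the upper half plane. When the driving function is $\sqrt\ka$ times a Brownian motion, the result is the Schramm--Loewner evolution SLE$_\ka$ \cite{Sch}, which describes interfaces in many critical lattice models. For every $\ka>0$ the sets are generated by a random curve $\g$ \cite{RS,LSW}, whose Hausdorff dimension is
$$d=\min(1+\ka/8,\,2)$$
\cite{Bef,RS}. To show this curve at resolution $\e$ one has to plot about $\e^{-d}$ points. We ask how much more work than this is needed to compute them.

The standard method goes back to Marshall and Rohde \cite{MR}. It samples the Brownian motion at $N$ equally spaced times, interpolates by square roots, and composes $N$ explicit slit maps. Tran \cite{Tran} proved that for $\ka\ne8$ the resulting curves converge to SLE$_\ka$ in the sup-norm. His bound for the error is $N^{-\theta+o(1)}$ with $\theta=\frac12(1-\sqrt{(1+\beta)/2})$, where $\beta\in(0,1)$ depends on $\ka$. Direct composition of the maps takes order $N^2$ operations, so the running time guaranteed for accuracy $\e$ is worse than $\e^{-13}$ for every $\ka$. It deteriorates further as $\ka\to8$.

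Two remedies are used in practice. The capacity parametrization is very uneven (for $\ka=6$ its optimal H\"older exponent is about $0.011$ \cite{JL}), so one bisects the time steps whose images are too long. This idea of Rohde is described in \cite{K09}, and it is combined with a splitting scheme in \cite{FLM}; see \cite{CM} for convergence results on that scheme. Kennedy \cite{K07} speeds up the composition by replacing blocks of maps with truncated series at infinity, and observes a cost of about $N^{0.4}$ per point. We are not aware of a proved bound near $\e^{-d}$ for the running time of any of these methods.

We count operations in the real-number model. An arithmetic operation, a comparison, a square root, an exponential, a memory access and the drawing of a uniform random number each cost one unit. An algorithm may contain finitely many constants depending on $\ka$ and on the parameter $\eta$ below. A \emph{polygon} is a continuous piecewise linear function $[0,1]\to\mathbb C$, given by the list of its break times and vertices. Curves are parametrized by half plane capacity and $\|\cdot\|$ is the sup-norm on $[0,1]$. We will prove:

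\begin{theorem}\label{thm:main}
Let $\ka>0$, $\ka\neq8$, and $\eta>0$. There are a randomized algorithm, an SLE$_\ka$ curve $\g$ defined on the same probability space, and a constant $C$ with the following property. On input $\e\in(0,1)$ the algorithm returns a polygon $\g_\e$ such that
$$\pr(\|\g_\e-\g\|>\e)\le C\e,$$
and its expected number of operations is at most $C\e^{-d-\eta}$.
\end{theorem}

The curve $\g$ has exactly the law of SLE$_\ka$ and is the same for all $\e$. For $\ka=8/3$, $6$ and $16$ the exponent $d$ is $4/3$, $7/4$ and $2$. No method can lower it, however its output is coupled with SLE.

\begin{theorem}\label{thm:lower}
Let $\ka>0$, $\ka\ne8$, and $\eta\in(0,1)$. Each of the following events has probability tending to $0$ as $\e\to0$.
\begin{itemize}
\item[(a)] $\|\g-c\|\le\e$ for some $c\in\mathcal C_\e$, where $\mathcal C_\e$ is any deterministic set of at most $\exp(\e^{-d+\eta})$ functions on $[0,1]$.
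\item[(b)] $\|\g-c\|\le\e$ for some polygon $c$ with at most $\e^{-d+\eta}$ vertices.
\end{itemize}
\end{theorem}

Thus merely writing down an $\e$-approximation takes $\e^{-d+o(1)}$ vertices, or as many bits in any other format. The cost of simulating SLE is therefore governed by its dimension. Theorem \ref{thm:main} rests on the fact that any one point of the curve can be computed at almost no cost, without computing the curve before it.

\begin{theorem}\label{thm:point}
Let $\ka>0$ and $\eta>0$; here $\ka=8$ is allowed. There are a randomized algorithm, an SLE$_\ka$ curve $\g$ on the same probability space, and a constant $C$ with the following property. On input $t\in[0,1]$ and $\e\in(0,1)$ the algorithm returns a point $z_\e(t)$ with $\pr(|z_\e(t)-\g(t)|>\e)\le C\e$, in at most $C\e^{-\eta}$ operations on average. If $\ka\neq8$, then even $\pr(\|z_\e-\g\|>\e)\le C\e$.
\end{theorem}

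As in \cite{Tran}, we first prove a theorem for deterministic driving functions (Theorem \ref{thm:det}). It says that the curve can be computed quickly from the first $m$ Laurent coefficients of the Loewner maps of dyadic time intervals. The use of series at points far from the driving function is Kennedy's idea \cite{K07}. To find the relevant times we follow a set of points under the forward flow, which adapts a device used by Yuan \cite{Yuan} to study the regularity of SLE.

Computing these coefficients from a sampled Brownian path would be too slow. The second ingredient (Theorem \ref{thm:tree}) is that they can be sampled directly and exactly, from long intervals down to short ones, at a cost per interval that does not grow with the depth. Such trees are standard for Brownian increments and some of their time integrals \cite{GL,JFK}; here they are needed for nonlinear functionals of arbitrarily high order. Davie \cite{Dav} earlier obtained schemes of high order for nondegenerate diffusions by coupling with a Brownian path that is never computed. The algebraic structure of the coefficients is familiar from conformal field theory \cite{BB}.

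Section \ref{sec:setup} recalls the Loewner equation, describes the algorithm and states the two ingredients. They are proved in Sections \ref{sec:det} and \ref{sec:tree}. In Section \ref{sec:app} we deduce the three theorems above and discuss what is left open.

\section{Loewner equation, the algorithm, main results}\label{sec:setup}

\subsection{Loewner equation}

Let $\la:[0,1]\to\RR$ be continuous with $\la(0)=0$. The solution of
$$\partial_tg_t(z)=\frac{2}{g_t(z)-\la(t)},\qquad g_0(z)=z,$$
is a conformal map from a domain $H_t\subset\HH$ onto $\HH$. Put $Z_t=g_t-\la(t)$ and $\f_t=Z_t^{-1}$. We say that $\la$ \emph{generates the curve} $\g$ if $H_t$ is the unbounded component of $\HH\setminus\g[0,t]$ for all $t$. In that case $\g(t)=\lim_{y\to0^+}\f_t(iy)$. Define
$$\U_t(w)=|\f_t'(w)|\I w,\qquad v(t,y)=\int_0^y\U_t(iu)\,\frac{du}{u},$$
so that $|\g(t)-\f_t(iy)|\le v(t,y)$. For fixed $z$, both $\I Z_t(z)$ and $\U_t(Z_t(z))$ are non-increasing in $t$ as long as $z\in H_t$.

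Let $\rho$ be the hyperbolic distance in $\HH$, with length element $|dw|/\I w$. Analytic self-maps of $\HH$ do not increase $\rho$, and $|w'-w|\le(e^{\rho(w,w')}-1)\I w$. Koebe's theorems \cite[Chapter 1]{Pom} give, with $\rho=\rho(w,w')$,
\begin{gather}
\tfrac12\U_t(w)\le\dist(\f_t(w),\partial H_t)\le2\U_t(w),\label{K1}\\
\U_t(w')\le e^{2\rho}\U_t(w),\qquad
\frac{1-e^{-2\rho}}2\le\frac{|\f_t(w')-\f_t(w)|}{\U_t(w)}\le\frac{e^{2\rho}-1}2.\label{K2}
\end{gather}
In particular $\U_t(iy)\le Cv(t,y)$, and
\begin{equation}\label{K3}
|z-\f_t(w)|\le\tfrac1{20}\U_t(w)\quad\Longrightarrow\quad z\in H_t\ \text{ and }\ \rho(Z_t(z),w)\le\tfrac1{10}.
\end{equation}

For $I=[s,t]$ let $F_I=Z_s\circ\f_t$ and $G_I=F_I^{-1}$. Then $G_I(w_s)=w_t$ and $F_I(w_t)=w_s$ whenever
\begin{equation}\label{flow}
w_u=w_s-(\la(u)-\la(s))+\int_s^u\frac{2\,dr}{w_r},\qquad s\le u\le t.
\end{equation}
Along such a solution in $\HH$ we have $\partial_u\log\I w_u=-2/|w_u|^2$. Hence $(\I w)^2\le(\I F_I(w))^2\le(\I w)^2+4|I|$. We write $\osc(\la;I)$ for the oscillation of $\la$ on $I$.

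\begin{lemma}\label{lem:laurent}
Let $I=[s,t]$ and suppose that $\sqrt{|I|}\le a$ and $\osc(\la;I)\le a$.
\begin{itemize}
\item[(i)] A solution of \eqref{flow}, started at either end of $I$ from a point $w$ with $|w|>4a$, stays within $2a$ of $w$. On $\{|w|>4a\}$,
$$G_I(w)=w+\sum_{k\ge1}x_kw^{1-k},\qquad x_k\in\RR,\quad |x_k|\le2a(4a)^{k-1},$$
and $F_I$ has an expansion with the same properties.
\item[(ii)] $|F_I(w)-w|\le11a$ for all $w\in\HH$.
\item[(iii)] $|\f_t(iu)-\f_s(iu)|\le C(a/u)^4\,\U_s(iu)$ for $0<u\le a$, with $C$ absolute.
\end{itemize}
\end{lemma}

\begin{proof}
As long as the solution has modulus at least $2a$, it has moved by at most $a+2|I|/(2a)\le2a$. So it never reaches modulus $2a$. It depends analytically on $w$ and is real for real $w$, and Cauchy's estimates complete (i).

For (ii) we may assume $|w|\le4a$. If the backward solution reaches modulus $5a$, it afterwards moves by at most $2a$. In any case $|F_I(w)|\le7a$.

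By (ii) and $\I F_I(iu)\ge u$ we have $\cosh\rho(F_I(iu),iu)\le1+121a^2/(2u^2)$. Since $\f_t=\f_s\circ F_I$, part (iii) follows from \eqref{K2}.
\end{proof}

\subsection{The algorithm}\label{sec:alg}

Fix $m\ge3$. We identify $x\in\RR^m$ with the series $w+\sum_{k\le m}x_kw^{1-k}$ modulo $O(w^{-m})$, and call it a \emph{jet}. Jets form a group under composition. The coordinate $(y\circ x)_k$ equals $x_k+y_k$ plus a polynomial in the coordinates of index less than $k$. Products and inverses are polynomial maps of degree at most $m$, and translations preserve Lebesgue measure. The dilations $D_rx=(r^kx_k)_{k\le m}$ are automorphisms.

Let $X_I$ be the jet of $G_I$. The jet of $F_I$ is then $X_I^{-1}$, and for $s\le t\le u$,
\begin{equation}\label{chen}
X_{[s,u]}=X_{[t,u]}\circ X_{[s,t]},\qquad (X_{[s,t]})_1=\la(s)-\la(t),\qquad (X_{[s,t]})_2=2(t-s).
\end{equation}
We write $G_I^m$ and $F^m_I$ for the two expansions truncated after the term $k=m$. The algorithm uses the driving function only through the jets $X_I$ of dyadic intervals $I\subset[0,1]$.

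\medskip\noindent{\bf Parameters.} Fix $\eta\in(0,1)$ and integers $K\ge2$ and $m\ge2(K+6)/\eta$. For a large integer $n$ put
$$\e=2^{-n},\qquad L=\e^{-\eta},\qquad y_0=\e^K.$$
Let $M$ be the least integer with $L2^{-M/2}\le y_0/4$, so that $2^M\le32\,\e^{-2K-2}$. Let $R$ be the power of two in $[12n,24n)$.

\medskip\noindent{\bf Runs.} A \emph{state} is a pair $(s,w)$, where $s\in[0,1]$ is a multiple of $2^{-M}$ and $w\in\mathbb C$. A \emph{forward step} selects the longest dyadic interval $I=[s,s']$ such that
\begin{equation}\label{rule}
L\sqrt{|I|}\le|w|,
\end{equation}
and moves to the state $(s',G_I^m(w))$. A \emph{backward step} selects the longest dyadic interval $I=[s',s]$ satisfying \eqref{rule}, and moves to $(s',F_I^m(w))$.

A \emph{run} is a sequence of steps of one kind. It stops as soon as the time reaches its end ($1$ for a forward run, $0$ for a backward run), or $\I w<y_0/4$, or $\lfloor L^3\rfloor$ steps have been made. By the choice of $M$, every step is possible and has $|I|\ge2^{-M}$. Along a forward run we also record the product $\Delta$ of the numbers $|(G_I^m)'(w)|$ over the steps made so far.

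\medskip\noindent{\bf First pass: finding the times.} Begin with the square $Q_0=[-R,R]\times[0,2R]$. To process a closed square $Q$ with center $z_Q$ and side $r_Q$, make a forward run from $(0,z_Q)$. If $r_Q>\e$ and the final values satisfy
\begin{equation}\label{split}
\I w\le100\,r_Q\,\Delta,
\end{equation}
split $Q$ into four equal squares and process each of them. Let $0=t_0<\dots<t_N=1$ consist of $0$, $1$ and the times of all states of all these runs.

\medskip\noindent{\bf Second pass: finding the points.} For a multiple $s$ of $2^{-M}$, let $z^n(s)$ be the final point of the backward run from $(s,iy_0)$. The output is the polygon $\g^n$ with break times $t_j$ and vertices $z^n(t_j)$.

\subsection{Main results}

The first result is deterministic.

\begin{theorem}\label{thm:det}
There are $n_0$ and $C$, depending only on $\eta,K,m$, such that the following holds for $n\ge n_0$. Suppose that $\la$ generates a curve $\g$ and that
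\begin{equation}\label{osc}
\osc(\la;I)\le n\sqrt{|I|}\quad\text{for all intervals $I\subset[0,1]$ with endpoints in $2^{-M}\mathbb Z$.}
\end{equation}
Then:
\begin{itemize}
\item[(i)] $|z^n(s)-\f_s(iy_0)|\le\e$ for every multiple $s\in[0,1]$ of $2^{-M}$;
\item[(ii)] $\|\g^n-\g\|\le C\big(n\e+\sup_{t\le1}v(t,y_0)\big)$;
\item[(iii)] every square $Q$ that is split satisfies $\dist(z_Q,\g[0,1]\cup\RR)\le401\,r_Q$.
\end{itemize}
\end{theorem}

The second result supplies the jets when $\la=\sqrt\ka B$, with $B$ a standard Brownian motion. Let $\xi_I\in\RR^{m-1}$ be $D_{|I|^{-1/2}}X_I$ with its second coordinate, which equals $2$, omitted. By Brownian scaling the law of $\xi_I$ does not depend on $I$. We write $I^-$ and $I^+$ for the left and right halves of $I$.

\begin{theorem}\label{thm:tree}
Let $\ka>0$, $m\ge3$ and $k\ge1$. There are two randomized procedures with the following properties. The first generates $\xi_{[0,1]}$. The second generates $(\xi_{I^-},\xi_{I^+})$ from $\xi_I$. When they are applied recursively, with independent random numbers at each dyadic interval, the family $(\xi_I)$ has exactly the law it has for $\la=\sqrt\ka B$. The number $T_I$ of operations in the call that generates $\xi_I$ satisfies $\sup_I\E T_I^k<\infty$.
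\end{theorem}

Finally, we collect the known facts about SLE that will be used.

\begin{lemma}\label{lem:sle}
Let $\la=\sqrt\ka B$ with $\ka>0$. There are $b>0$ and $C$, depending on $\ka$, such that:
\begin{itemize}
\item[(i)] $\pr(v(t,y)>y^b)\le Cy^b$ for all $t\in[0,1]$ and $y\in(0,1]$. If $\ka\ne8$, then also $\pr(\sup_{t\le1}v(t,y)>y^b)\le Cy^b$.
\item[(ii)] $\pr(\dist(z,\g[0,1])\le r)\le C(r/\I z)^{2-d}$ for all $z\in\HH$ and $r>0$.
\item[(iii)] Almost surely $\g[0,1]$ has Hausdorff dimension $d$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\ka\ne8$ there are $\beta<1$ and $c>0$ such that, with probability at least $1-Cy^c$, we have $|\f_t'(iu)|\le Cu^{-\beta}$ for all $t\le1$ and $u\le y$. This is stated in \cite[Section 4.2]{Tran}, on the basis of \cite[Proposition 4.2]{JL}. Integration gives (i).

For $\ka=8$, \cite[Corollary 3.5]{RS} with its parameter equal to $1/4$ gives $\pr(\U_t(iy)\ge\delta)\le C(y/\delta)^{3/2}$ for $y,\delta\in(0,1]$. Take $\delta=\sqrt y$, sum over the heights $2^{-j}y$, and use \eqref{K2}.

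Part (ii) follows from \cite[Proposition 4]{Bef} if $\ka<8$ and is trivial otherwise. Part (iii) for the whole curve is in \cite{Bef,RS}. The dimension of $\g[0,t]$ is monotone in $t$ and, by scaling, its law does not depend on $t$. So it is almost surely constant in $t>0$.
\end{proof}

From now on $C$ and $c$ denote positive constants that may change from line to line. They may depend on $\ka,\eta,K,m,k$, but not on $n$.

\section{Proof of Theorem \ref{thm:det}}\label{sec:det}

\subsection{Heuristic argument}

A step that obeys \eqref{rule} makes an error of about $L^{-m}$. Although $L$ is a small power of $1/\e$, this error is below any prescribed power of $\e$ if $m$ is large. Errors add up in the hyperbolic metric and are not amplified. A typical step changes $\log\I w$ by about $L^{-2}$, so a run crosses all scales between $y_0$ and $1$ in about $nL^2$ steps.

The real difficulty is to find the times $t_j$. The curve can make a long excursion into a fjord in a tiny amount of capacity time, and this need not be visible from its values at the ends of a time step. However, the curve can only move far if $\U_t(iu)$ is large for some small $u$. Then $\f_t(iu)$ is the center of a sizeable disc in $H_t$, and the first pass follows a point of that disc. At time $t$ the image of this point is near $iu$, so its run takes steps of length about $(u/L)^2$. These steps record the excursion in the partition. The number of points to be followed is only that of the Whitney squares of size at least $\e$ around the curve.

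\subsection{The proof}

We assume \eqref{osc} and take $n$ large throughout.

\begin{lemma}\label{lem:step}
Consider a step over $I$ from a point $w$ with $\I w\ge y_0/4$. Let $w'$ be the computed point, and let $w^\circ$ be the exact image $G_I(w)$ or $F_I(w)$. Then
$$\I w'\ge y_0/5,\qquad \rho(w',w^\circ)\le\e^5,\qquad \frac{|I|}{2|w|^2}\le\Big|\log\frac{\I w^\circ}{\I w}\Big|\le\frac8{L^2}.$$
For a forward step, $\big|\log|(G_I^m)'(w)/G_I'(w)|\big|\le\e^5$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:laurent} with $a=n\sqrt{|I|}\le n$. By \eqref{rule},
$$\vartheta:=4a/|w|\le4n/L\le L^{-1/2}\le1/2.$$
The solution of \eqref{flow} has modulus between $|w|/2$ and $2|w|$, which gives the bounds on $\log(\I w^\circ/\I w)$. The coefficient bounds give
$$|w'-w^\circ|\le4a\vartheta^m\le4n\e^{K+6}=4n\e^6y_0,$$
and the first two claims follow. The coefficient bounds also give $|G_I'(w)-1|\le1/2$ and $|G_I'(w)-(G^m_I)'(w)|\le C\vartheta^{m}\le C\e^{K+6}$, which prove the last claim.
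\end{proof}

\begin{lemma}\label{lem:run}
No run in the algorithm reaches $\lfloor L^3\rfloor$ steps. Every backward run reaches time $0$, and part (i) of Theorem \ref{thm:det} holds. Every state $(s,w)$ of the forward run from $(0,z_Q)$ satisfies
\begin{equation}\label{shadow}
|\f_s(w)-z_Q|\le\frac\e4,\qquad \frac{\I w}{2\Delta}\le\U_s(w)\le\frac{2\I w}{\Delta}.
\end{equation}
\end{lemma}

\begin{proof}
For a step from $(s,w)$ to $(s',w')$ of either kind, $\f_{s'}(w^\circ)=\f_s(w)$. Since $\f_{s'}$ does not increase $\rho$, we get $\rho(\f_{s'}(w'),\f_s(w))\le\e^5$. A run has at most $L^3\le\e^{-3}$ steps. So $\f_s(w)$ stays within hyperbolic distance $\e^2$ of its initial value.

In a forward run the initial value is $z_Q$, and $\I z_Q\le2R$. Hence $|\f_s(w)-z_Q|\le4R\e^2\le\e/4$. Moreover $\f_{s'}'(w^\circ)=\f_s'(w)/G_I'(w)$, and by \eqref{K2} the logarithms of $|\f_{s'}'(w')|$ and $|\f'_{s'}(w^\circ)|$ differ by at most $3\e^5$. So $\log(\Delta|\f_s'(w)|)$ starts at $0$ and changes by at most $4\e^5$ per step. This proves \eqref{shadow}.

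In a backward run the exact maps increase imaginary parts, so $\I w\ge e^{-\e^2}y_0>y_0/4$ throughout. Also $\I w\le\I\f_s(w)\le3$, because the initial value of $\f_s(w)$ has imaginary part at most $\sqrt{y_0^2+4}$.

We now count the steps. Call a step \emph{full} if $L\sqrt{2|I|}>|w|$. By Lemma \ref{lem:step}, a full step changes $\log\I w$ by at least $1/(4L^2)$, apart from the truncation error. The exact changes in a run all have the same sign, the errors total at most $\e^2$, and $\I w$ stays in $[y_0/5,3R]$. So there are at most $CnL^2$ full steps.

If a step is not full and $I\ne[0,1]$, then the interval of twice the length was rejected only because it is not dyadic. So the step starts at an odd multiple of $|I|$ and ends at an even multiple. If the next step is not full either, it is therefore at least twice as long. Thus at most $M+1$ consecutive steps are not full, and the run has at most $Cn^2L^2<\lfloor L^3\rfloor$ steps.

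Consequently a backward run from $(s,iy_0)$ ends at time $0$. Since $\f_0$ is the identity, $\rho(z^n(s),\f_s(iy_0))\le\e^2$. Hence $|z^n(s)-\f_s(iy_0)|\le6\e^2\le\e$.
\end{proof}

The next lemma shows that the first pass misses nothing.

\begin{lemma}\label{lem:key}
Let $t\in[t_j,t_{j+1})$ and $y_0\le u\le n$. If $\U_t(iu)\ge20\e$, then
$$u\ge\tfrac12L\sqrt{t_{j+1}-t_j}.$$
\end{lemma}

\begin{proof}
Let $z=\f_t(iu)$. By Lemma \ref{lem:laurent}(ii), $|z-iu|\le11n$, so $z\in Q_0$. Let $Q$ be a square containing $z$ that was processed but not split, and let $r=r_Q\ge\e$. By \eqref{shadow}, every state $(s,w)$ of its run satisfies
\begin{equation}\label{near}
|\f_s(w)-z|\le r/\sqrt2+\e/4\le r.
\end{equation}

We first show that $\U_t(iu)\ge20r$. If $r=\e$, this is the hypothesis. Otherwise \eqref{split} fails, so the final state $(s,w)$ has $\U_s(w)>50r$. By \eqref{K3} and \eqref{near}, $z\in H_s$ and $\rho(Z_s(z),w)\le1/10$. Suppose that $s<t$. Then the run stopped because $\I w<y_0/4$, and
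$$u=\I Z_t(z)\le\I Z_s(z)\le e^{1/10}y_0/4<y_0,$$
which is false. So $s\ge t$. By monotonicity and \eqref{K2},
$$\U_t(iu)\ge\U_s(Z_s(z))\ge e^{-1/5}\,50r\ge20r.$$

Now let $(s,w)$ be the last state of the run with $s\le t$, and put $w^*=Z_s(z)$. By monotonicity $\U_s(w^*)\ge20r$ and $\I w^*\ge u$. Applying \eqref{K3} at $w^*$ and using \eqref{near}, we get $\rho(w,w^*)\le1/10$. Hence $|w-w^*|\le\frac19\I w^*$.

In particular $\I w>y_0/4$. Since $s<1$, the run makes another step, over an interval $I=[s,s']$ with $s'>t$. Both $s$ and $s'$ belong to the partition, so $I\supset[t_j,t_{j+1}]$. By \eqref{rule}, $|w^*|\ge\frac9{10}|w|\ge\frac9{10}L\sqrt{|I|}$. Lemma \ref{lem:laurent}(i), applied on $[s,t]$ with $a=n\sqrt{|I|}$, now gives
$$u=|G_{[s,t]}(w^*)|\ge|w^*|-2n\sqrt{|I|}\ge\tfrac12L\sqrt{|I|}.\qedhere$$
\end{proof}

\noindent{\bf End of the proof of Theorem \ref{thm:det}.}
Let $V=\sup_{t\le1}v(t,y_0)$. Fix $j$, and put $h=t_{j+1}-t_j$ and $u_0=\max(y_0,n\sqrt h)\le n$. Let $t\in[t_j,t_{j+1})$. If $y_0<u\le u_0$, then $u\le n\sqrt h<\frac12L\sqrt h$, so $\U_t(iu)<20\e$ by Lemma \ref{lem:key}. Therefore
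$$v(t,u_0)\le V+20\e\log(n/y_0)\le V+Cn\e.$$
By Lemma \ref{lem:laurent}(iii) on $[t_j,t]$, with $a=u=u_0$,
$$|\g(t)-\g(t_j)|\le v(t,u_0)+C\U_{t_j}(iu_0)+v(t_j,u_0)\le C(V+n\e).$$
By continuity this also holds at $t=t_{j+1}$. By (i), each vertex $z^n(t_j)$ is within $V+\e$ of $\g(t_j)$. This proves (ii).

If $Q$ is split, then \eqref{split} and \eqref{shadow} show that the final state of its run has $\U_s(w)\le200r_Q$. By \eqref{K1}, $\f_s(w)$ is within $400r_Q$ of $\partial H_s\subset\g[0,1]\cup\RR$. One more use of \eqref{shadow} gives (iii). \qed

\section{Proof of Theorem \ref{thm:tree}}\label{sec:tree}

Let $\la=\sqrt\ka B$ and $X_t=X_{[0,t]}$. We show that $\xi_{[0,1]}$ has a Schwartz density, that this density can be evaluated quickly, and that this suffices for exact sampling.

\subsection{The density of the jet}

For $j\ge1$ let $V_j$ be the vector field on $\RR^m$ whose components at the jet $x$ are the coefficients of $w^0,w^{-1},\dots,w^{1-m}$ in the series $x(w)^{1-j}$. Then $V_1=\partial_1$, and for $j\le m$,
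$$V_j=\partial_j+\sum_{k>j}p_{jk}\,\partial_k,$$
where $p_{jk}$ is a polynomial in $x_1,\dots,x_{k-j}$ of degree at most $k-j$. These fields are divergence free, and $V_1,\dots,V_m$ form a basis at every point. The derivative of $x(w)^{1-j}$ along $V_i$ is $(1-j)x(w)^{1-i-j}$, so
$$[V_i,V_j]=(i-j)V_{i+j}.$$
Hence $V_1$ and $V_2$ generate all the $V_j$.

Comparing coefficients in \eqref{flow} gives $dX_t=-V_1\,d\la(t)+2V_2(X_t)\,dt$. So $X_t$ is a diffusion with generator
$$\cL=\tfrac\ka2V_1^2+2V_2,$$
and $X_t\circ x$ is the same diffusion started at $x$. Each coordinate after the first is the time integral of a polynomial in the earlier ones. Thus all moments of $X_t$ are bounded for $t\le1$.

\begin{lemma}\label{lem:density}
The vector $\xi_{[0,1]}$ has a density $p$ in the Schwartz space of $\RR^{m-1}$.
\end{lemma}

\begin{proof}
We use the classical argument for heat kernels on homogeneous groups \cite[Chapter 1]{FS}. Let $\nu(A)=\int_0^\infty\pr(X_t\in A)\,dt$. Since $(X_t)_2=2t$, this measure is locally finite and is carried by $\{x_2>0\}$. It\^o's formula gives $\int\cL\varphi\,d\nu=-\varphi(0)$ for $\varphi\in C_c^\infty$. So $(\frac\ka2V_1^2-2V_2)\nu=0$ away from the origin. This operator is hypoelliptic by H\"ormander's theorem \cite{Hor}, because the Lie algebra generated by $V_1,V_2$ spans $\RR^m$ at every point. Hence $\nu$ has a density $\Gamma$ which is smooth on $\RR^m\setminus\{0\}$ and vanishes for $x_2<0$. Disintegrating in $x_2$ shows that $p$ exists and is the restriction of $2\Gamma$ to $\{x_2=2\}$.

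By scaling, $\Gamma(D_rx)=r^{2-m(m+1)/2}\Gamma(x)$. Let $x_2=2$ and $r=\max_k|x_k|^{1/k}\ge2$. The point $D_{1/r}x$ lies in the compact set $\{\max_k|x_k|=1\}$, and its second coordinate is $2/r^2$. As $\Gamma$ is smooth near this set and vanishes for $x_2<0$, each of its derivatives at $D_{1/r}x$ is $O(r^{-j})$ for every $j$. By homogeneity the same is true at $x$.
\end{proof}

\begin{lemma}\label{lem:eval}
For every $a>0$ there is a deterministic algorithm which, given $x\in\RR^{m-1}$ and $\delta\in(0,1]$, computes $p(x)$ to within $\delta$ in $O(\delta^{-a})$ operations.
\end{lemma}

\begin{proof}
We will compute, in $O(N^{C_0})$ operations with $C_0$ depending only on $m$, a value whose error is at most $C_jN^{-j}$ for every $j$. The lemma follows by fixing $j>C_0/a$ and taking $N$ of order $(C_j/\delta)^{1/j}$.

Let $h_\alpha$ be the orthonormal Hermite functions on $\RR^m$, and put
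$$\|\varphi\|_j^2=\sum_\alpha(1+|\alpha|)^j\langle\varphi,h_\alpha\rangle^2.$$
This norm is equivalent to $\sum_{|\beta|+|\beta'|\le j}\|x^\beta\partial^{\beta'}\varphi\|_{L^2}$. In particular $\sup|\varphi|$ and $\|\cL\varphi\|_0$ are at most $C\|\varphi\|_m$.

Let $\varphi=h_\alpha$ with $|\alpha|\le N$, and let $u_t(x)=\E\varphi(X_t\circ x)$. The map $x\mapsto X_t\circ x$ preserves Lebesgue measure. It and its inverse are polynomials of degree at most $m$ in $(X_t,x)$. By the chain rule and a change of variables, there is an integer $q$ depending only on $m$ such that
$$\|\varphi(X_t\circ\cdot)\|_j\le C_j(1+|X_t|)^{qj}\|\varphi\|_{qj}\qquad\text{for all }j.$$
The same bound holds for every Schwartz function, so the semigroup of the diffusion preserves the Schwartz space. It follows that $\partial_tu_t=\cL u_t$ in that space, and $\sup_{t\le1}\|u_t\|_j\le C_jN^{qj/2}$.

Let $N'=N^{q+2}$, and let $\Pi$ be the orthogonal projection onto the span of the $h_\beta$ with $|\beta|\le N'$. Then for $t\le1$ and every $j$,
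\begin{equation}\label{tail}
\|(1-\Pi)u_t\|_m\le(N')^{-j/2}\|u_t\|_{m+j}\le C_jN^{-j+qm/2}.
\end{equation}
Let $A=\Pi\cL\Pi$. Since $V_1$ and $V_2$ are skew-symmetric in $L^2$, we have $\langle A\psi,\psi\rangle=-\frac\ka2\|V_1\Pi\psi\|_0^2\le0$. So $e^{tA}$ is a contraction for $t\ge0$. By Duhamel's formula,
$$\Pi u_1-e^A\varphi=\int_0^1e^{(1-t)A}\,\Pi\cL(1-\Pi)u_t\,dt.$$
By \eqref{tail}, the $L^2$ norm of this function decays faster than every power of $N$. On the range of $\Pi$ we have $\|\cdot\|_m\le(1+N')^{m/2}\|\cdot\|_0$. Using \eqref{tail} again, we conclude that
$$|\E h_\alpha(X_1)-(e^Ah_\alpha)(0)|\le C_jN^{-j}\qquad\text{for every }j\text{ and all }|\alpha|\le N.$$

The matrix $A$ has $O((N')^m)$ rows and norm $O((N')^{m/2})$. Its entries are given explicitly by the recurrences for Hermite functions. For large $N$, truncating the exponential series after $(N')^m$ terms makes an error of at most $2^{-N}$. So all these numbers are computed in $O(N^{C_0})$ operations.

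If $\alpha_2=0$, then $\E h_\alpha(X_1)$ is a fixed nonzero multiple of the corresponding Hermite coefficient of $p$. We have thus found all coefficients of $p$ of order at most $N$, with errors $O(N^{-j})$ for every $j$. The Hermite functions are uniformly bounded, and the coefficients of the Schwartz function $p$ decay faster than every power. So the computed partial sum approximates $p$ uniformly with error $O(N^{-j})$ for every $j$. Its value at $x$ is obtained from the three-term recurrence.
\end{proof}

\subsection{Exact sampling}

By \eqref{chen}, $X_{I^+}=X_I\circ X_{I^-}^{-1}$. Hence $\xi_{I^+}=\Psi(\xi_I,\xi_{I^-})$ for a polynomial map $\Psi$ that does not depend on $I$. By the triangular form of the group law, $x\mapsto\Psi(x,y)$ is a bijection whose Jacobian is a constant $c_m>0$. Since $\xi_{I^-}$ and $\xi_{I^+}$ are independent, the pair $(\xi_I,\xi_{I^-})$ has density
$$q(x,y)=c_m\,p(y)\,p(\Psi(x,y)),\qquad \int q(x,y)\,dy=p(x).$$
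The pairs $(\xi_{I^-},\xi_{I^+})$ are independent as $I$ ranges over one generation of dyadic intervals, and each generation determines the earlier ones. So, given all generations up to that of $I$, the vectors $\xi_{I^-}$ are independent with densities $q(\xi_I,\cdot)/p(\xi_I)$.

It therefore suffices to sample exactly from $q(x,\cdot)/p(x)$, at a cost whose $k$-th moment is finite when $x$ has density $p$. The root is treated in the same way, with $p$ in place of $q(x,\cdot)$ and total mass $1$. We use rejection sampling in which the acceptance test is evaluated only as precisely as necessary, as in the series method \cite[Chapter IV]{Dev}. Fix a small $a>0$ and a large integer $r$ such that
\begin{equation}\label{ar}
k\Big(a+\frac{m-1}r\Big)\le\frac12.
\end{equation}

\medskip\noindent{\bf Transport to a cube.}
Substitute $y_i=(1-u_i)^{-1}-u_i^{-1}$ with $u\in(0,1)^{m-1}$. Let $f_x(u)$ be $q(x,y)$ times the Jacobian of this substitution, so that $\int f_x=p(x)$. Every derivative of $y(u)$ is bounded by a polynomial in $|y|$. Since $p$ is Schwartz and $\Psi$ is polynomial,
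$$\|f_x\|_{C^r}\le\Lambda:=C(1+|x|)^C,\qquad f_x(u)\le C/(1+|y|).$$
We can evaluate $f_x(u)$ to within $\delta$ in $O(\delta^{-a})$ operations. Indeed, if $|y|>C/\delta$ we return $0$. Otherwise the Jacobian is at most $C\delta^{-2m}$, and we apply Lemma \ref{lem:eval} with precision $c\delta^{2m+1}$ and exponent $a/(2m+1)$.

\medskip\noindent{\bf An envelope.}
Given $\delta\in(0,1]$, cut the cube into dyadic cubes of side $\sigma\asymp(\delta/\Lambda)^{1/r}$. On each of them, interpolate approximate values of $f_x$ at a fixed grid of $r^{m-1}$ interior points by a polynomial of degree less than $r$ in each variable. By Taylor's theorem, with suitable constants, this gives a piecewise polynomial $P$ with $|P-f_x|\le\delta$. The cost is $O((\Lambda/\delta)^{(m-1)/r}\delta^{-a})$.

Choose a dyadic $\sigma'\le\sigma$ with $\sigma'\asymp\delta/\Lambda$, such that $f_x$ oscillates by at most $\delta$ on cubes of side $\sigma'$. On each dyadic cube of side $\sigma'$, let $\bar f$ be the average of $P+2\delta$. Then
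$$f_x\le\bar f\le f_x+4\delta.$$
We do not tabulate $\bar f$. Its integral over any dyadic cube of side between $\sigma'$ and $\sigma$ is the integral of one polynomial, which costs $O(1)$ operations. So we can draw exactly from $\bar f/\int\bar f$ as follows. Choose a cube of side $\sigma$ with probability proportional to its mass. Descend through the subcubes in the same way until the side is $\sigma'$, and then choose a uniform point. This costs $O(\sigma^{1-m}+\log(1/\sigma'))$.

We build $\bar f$ for $\delta=1,\frac12,\frac14,\dots$ until $\int\bar f\ge8\delta$. Since $\int\bar f\ge p(x)$, the final $\delta$ is at least $\min(1,p(x)/16)$. For this $\delta$,
$$\int f_x\ge\int\bar f-4\delta\ge\tfrac12\int\bar f.$$

\medskip\noindent{\bf Rejection.}
Draw $u$ from $\bar f/\int\bar f$ and an independent uniform $W\in(0,1)$. Accept $u$ if $\Theta:=f_x(u)-W\bar f(u)$ is positive, and otherwise repeat. Each trial succeeds with probability at least $1/2$, and the accepted point has exactly the density $f_x/p(x)$.

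To find the sign of $\Theta$, evaluate $f_x(u)$ with precision $\frac12,\frac14,\dots$ until the sign is certain. This costs $O(1+|\Theta|^{-a})$. As the cube has volume one,
$$\pr(|\Theta|<\tau)\le\E\frac{2\tau}{\bar f(u)}\le\frac{2\tau}{\int\bar f}\le\frac{2\tau}{p(x)}.$$
Hence $\E|\Theta|^{-ak}\le C(1+p(x)^{-1/2})$. The $j$-th trial takes place with probability at most $2^{1-j}$, and its cost is independent of the earlier trials. By Minkowski's inequality and \eqref{ar}, the total cost $T$ satisfies
$$\E[T^k\mid x]\le C(1+|x|)^C\big(1+p(x)^{-1/2}\big).$$
The right side is integrable against $p(x)\,dx$, because $p^{1/2}$ decays faster than every power. This proves Theorem \ref{thm:tree}. \qed

\section{Applications to SLE}\label{sec:app}

\subsection{Speed of the algorithm}

We may assume $\eta<1$. Choose $K\ge2$ with $Kb\ge2$, where $b$ is as in Lemma \ref{lem:sle}. Choose $m$ as in Section \ref{sec:alg}, and then $k$ with $\eta(k-1)\ge2K+11$.

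Attach independent random numbers to every dyadic interval, and let $(\xi_I)$ be the family given by Theorem \ref{thm:tree}. By \eqref{chen}, its first coordinates define a function $\la$ on the dyadic rationals. Since the family has the exact law, $\la$ extends almost surely to $\sqrt\ka$ times a Brownian motion whose normalized jets are the $\xi_I$. Let $\g$ be the SLE$_\ka$ curve generated by $\la$. It does not depend on $n$.

We run the algorithm of Section \ref{sec:alg}. When it needs a jet $X_I$, we descend the binary tree to $I$, generating and storing the values that are still missing. Let $T^*$ be the maximum of $T_I$ over all dyadic $I$ with $|I|\ge2^{-M}$. One step of a run, including the insertion of its time into a sorted binary tree, costs at most $Cn(1+T^*)$. By the choice of $k$,
\begin{equation}\label{Tstar}
\E[T^*;\,T^*>L]\le C2^ML^{1-k}\le C\e^9.
\end{equation}
Let $\Omega$ be the event \eqref{osc}. A union bound gives $\pr(\Omega^c)\le C4^Me^{-cn^2}\le C\e^9$.

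\medskip\noindent{\bf Proof of Theorem \ref{thm:main}.}
Since $y_0^b\le\e^2$, Theorem \ref{thm:det}(ii) and Lemma \ref{lem:sle}(i) give
\begin{equation}\label{acc}
\pr(\|\g^n-\g\|>Cn\e)\le C\e^2.
\end{equation}

The squares of side $r$ in $Q_0$ form $2R/r$ rows of $2R/r$ squares, and the centers in the $j$-th row have height $(j-\frac12)r$. By Theorem \ref{thm:det}(iii) and Lemma \ref{lem:sle}(ii), a given square in that row is split, with $\Omega$ occurring, with probability at most $Cj^{d-2}$. Since $d>1$, the expected number of squares of side $r$ that are split on $\Omega$ is at most
$$C\frac Rr\sum_{j\le2R/r}j^{d-2}\le C(R/r)^d.$$
Sum this over the dyadic $r>\e$. The number of processed squares never exceeds $C(R/\e)^2$, so $\Omega^c$ contributes $O(1)$. The expected number of processed squares is therefore at most $Cn^2\e^{-d}$.

Each square gives at most $L^3$ forward steps, and each time $t_j$ gives at most $L^3$ backward steps. The total number $S$ of steps thus satisfies $\E S\le Cn^2L^6\e^{-d}$, and always $S\le Cn^2\e^{-8}$. By \eqref{Tstar}, the expected number of operations is at most
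\begin{equation}\label{cost}
Cn\,\E[S(1+T^*)]\le Cn(1+L)\,\E S+Cn^3\e\le C\e^{-d-8\eta}.
\end{equation}
To reach a prescribed accuracy $\e'$, take the least $n\ge n_0$ for which the error $Cn2^{-n}$ in \eqref{acc} is at most $\e'$. Then $2^n\le C\log(2/\e')/\e'$. Replacing $\eta$ by $\eta/9$ completes the proof. \qed

\medskip
By \eqref{acc}, \eqref{cost} and the Borel--Cantelli lemma, almost surely for all large $n$ the polygon $\g^n$ is within $Cn2^{-n}$ of $\g$ and is computed in at most $2^{n(d+9\eta)}$ operations. So for every $\eta'>0$ we obtain almost sure convergence at the rate $N^{-1/d+\eta'}$, where $N$ counts all operations.

\medskip\noindent{\bf Proof of Theorem \ref{thm:point}.}
Let $s$ be the largest multiple of $2^{-M}$ with $s\le t$, found by bisection, and return $z^n(s)$. On $\Omega$ we have $\osc(\la;[s,t])\le n2^{-M/2}\le y_0$. By Theorem \ref{thm:det}(i) and Lemma \ref{lem:laurent}(iii) with $a=u=y_0$,
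$$|z^n(s)-\g(t)|\le\e+Cv(s,y_0)+v(t,y_0).$$
By Lemma \ref{lem:sle}(i), this is at most $C\e$ outside an event of probability $C\e^2$. If $\ka\neq8$, the same event serves for all $t$. The expected cost is at most $CnL^3(1+\E T^*)\le C\e^{-5\eta}$. It remains to adjust $n$ and $\eta$. \qed

\subsection{The lower bound}

\noindent{\bf Proof of Theorem \ref{thm:lower}.}
Since $\eta$ is arbitrary, it suffices to treat $\e=2^{-n}$. Take $K$ as above and put $J=Kn$, so that $y_0=2^{-J}$. For $0\le j\le J$, the intervals of \emph{level} $j$ are the intervals $[s,s+4^{-j}]\subset[0,1]$ with $s\in4^{-j}\mathbb Z$. Call such an interval \emph{large} if
$$\U_s(i2^{-j})\ge A\e,$$
where the constant $A$ is chosen below. Let $N_j$ be the number of large intervals of level $j$. We show that each large interval carries a fixed amount of fresh randomness, and that there are many of them.

\emph{Step 1.} Since $d>1$, the curve is not contained in $\RR\cup i\RR$. By continuity and scaling, $\g(1)\in\HH\setminus i\RR$ with positive probability. By reflection symmetry there are disjoint compact sets $E,E'\subset\HH$, each containing $\g(1)$ with probability at least some $p_0>0$. By \eqref{K2}, the sets $\f_s(2^{-j}E)$ and $\f_s(2^{-j}E')$ are at distance at least $c_0\U_s(i2^{-j})$, where $c_0>0$ depends only on $E$ and $E'$. Take $A=3/c_0$.

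By the Markov property, $\g(s+4^{-j})=\f_s(2^{-j}\zeta)$ whenever $\zeta\in\HH$, where $\zeta$ is a copy of $\g(1)$ independent of $\la|_{[0,s]}$. Whether $[s,s+4^{-j}]$ is large is determined by $\la|_{[0,s]}$. If it is large, any closed disc of radius $\e$ misses one of the two sets above. So, given $\la|_{[0,s]}$, the point $\g(s+4^{-j})$ lies in a prescribed disc of radius $\e$ with probability at most $1-p_0$. Conditioning successively at the first $N$ large intervals of level $j$ gives, for every deterministic function $c$,
\begin{equation}\label{ball}
\pr(\|\g-c\|\le\e,\ N_j\ge N)\le(1-p_0)^N.
\end{equation}

\emph{Step 2.} Let $\Omega'$ be the event that $\sup_{t\le1}v(t,y_0)\le\e$ and that $\osc(\la;I)\le n\sqrt{|I|}$ for all intervals of levels $0,\dots,J$. Then $\pr(\Omega')\to1$. Suppose that $\Omega'$ occurs and let $t\in[0,1]$. Let $I_0\supset\dots\supset I_J\ni t$ be intervals of levels $0,\dots,J$, with left endpoints $s_j$, and put $z_j=\f_{s_j}(i2^{-j})$. By Lemma \ref{lem:laurent}(iii) and \eqref{K2},
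\begin{equation}\label{chain}
|z_{j+1}-z_j|\le Cn^4\,\U_{s_j}(i2^{-j}),\qquad |\g(t)-z_J|\le Cn^4\e.
\end{equation}
Let $j\le J$ be the least index such that none of $I_j,\dots,I_{J-1}$ is large. Then $|\g(t)-z_j|\le Cn^5\e$. Moreover $I_j$ is either $[0,1]$ or one of the four quarters of a large interval. Hence $\g[0,1]$ is covered by $1+4\sum_{j<J}N_j$ discs of radius $Cn^5\e$.

The lower box dimension of $\g[0,1]$ is at least $d$, by Lemma \ref{lem:sle}(iii). Therefore, with probability tending to one, $N_j\ge\e^{-d+\eta/2}$ for some $j<J$. By \eqref{ball}, the probability in (a) is at most
$$o(1)+J\exp\big(\e^{-d+\eta}-p_0\,\e^{-d+\eta/2}\big),$$
which tends to $0$.

\emph{Step 3.} Suppose that $\Omega'$ occurs and that $\|\g-c\|\le\e$ for a polygon $c$ with at most $N=\e^{-d+\eta}$ vertices. By Lemma \ref{lem:laurent}(ii), $\|\g\|\le11n$. The values of $c$ at the multiples of $4^{-J}$ form at most $N$ consecutive arithmetic progressions. Round the first and last term of each progression to the lattice $\e\mathbb Z^2$, interpolate linearly between them, and extend the resulting values to a step function $\tilde c$. By the second bound in \eqref{chain}, $\|\g-\tilde c\|\le Cn^4\e$.

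Each progression is specified by its length and two lattice points of modulus at most $Cn$. So $\tilde c$ belongs to a deterministic set of at most $\exp(CnN)$ functions. Part (a), applied with $Cn^4\e$ and $\eta/2$ in place of $\e$ and $\eta$, gives (b). \qed

\subsection{What is left open}

Theorem \ref{thm:main} does not cover the whole curve for $\ka=8$. The assumption $\ka\ne8$ enters only through the uniform bound in Lemma \ref{lem:sle}(i). That bound is not available at $\ka=8$, where the modulus of continuity of the curve is logarithmic \cite{KMS}. We do not know whether SLE$_8$ can be sampled in $\e^{-2+o(1)}$ operations.

Our results determine the exponent of the running time and say nothing useful about the constants. The order $m$ grows like $K/\eta$, the sampler of Section \ref{sec:tree} works in dimension $m-1$, and we have not made its built-in error bounds explicit. We do not claim that the algorithm, as it stands, is faster than that of \cite{K07} at practical resolutions. Since Theorem \ref{thm:det} does not depend on how the jets are produced, a more practical sampler could be substituted without changing the rest.

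\end{document}
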